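# On the number of vertices missed by a longest cycle in the percolated hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_{d,p}$ be the length of a longest cycle in the percolated hypercube $Q^d_p$. We prove that $L_{d,p}\ge(1-e^{-\Omega(pd)})2^d$ with high probability whenever $pd$ exceeds an absolute constant. This confirms a conjecture of Anastos, Diskin, Erde, Kang, Krivelevich and Lichev. If moreover $pd\to\infty$ and $p$ is at most a small constant, then the number of vertices missed by a longest cycle is asymptotic to the number of vertices of degree at most one.

## 1. Introduction

Write $Q^d_p$ for the random subgraph of the hypercube $Q^d$ that keeps each edge independently with probability $p$. Let $n=2^d$, and let $L_{d,p}$ be the length of a longest cycle in $Q^d_p$. The behaviour expected of $L_{d,p}$ is modelled on $G(n,c/n)$. There Ajtai, Komlós and Szemerédi [1] found paths of linear length for every $c>1$, and Bollobás [7] showed that the fraction of vertices left out can be made exponentially small in $c$. After an improvement by Bollobás, Fenner and Frieze [8], Frieze [11] proved that, as $c$ grows, the fraction missed by a longest cycle is asymptotic to the fraction of vertices of degree at most one. Anastos and Frieze [6] found the limiting fraction for large $c$. Anastos [2] introduced the strong $4$-core and used it to do so for all $c\ge20$.

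In the hypercube, Condon, Espuny Díaz, Girão, Kühn and Osthus [9] proved that the threshold for Hamiltonicity is $p=1/2$. They conjectured that $L_{d,p}=(1-o(1))n$ with high probability (w.h.p.) whenever $pd\to\infty$. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev [4] confirmed this by showing that $L_{d,p}\ge(1-\varepsilon)n$ w.h.p. for fixed $\varepsilon>0$ once $pd$ exceeds a polynomial in $1/\varepsilon$. Recently Anastos [3] proved that $L_{d,p}=\Theta(\varepsilon^2n)$ w.h.p. when $pd=1+\varepsilon$ and $\varepsilon$ is a small constant.

Conjecture 1.3 of [4] asserts that the missed fraction is in fact $e^{-\Omega(pd)}$ for every $p$ with $pd$ larger than an absolute constant. We prove this conjecture, together with the hypercube analogue of Frieze's theorem. Let
$$\mu=(1-p)^d+pd(1-p)^{d-1}$$
be the probability that a given vertex has degree at most one.

**Theorem 1.1.** *There are absolute constants $C,\kappa,\beta>0$ such that for every $p=p(d)\in[C/d,1]$ the following hold w.h.p.*

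*(a) $L_{d,p}\ge(1-e^{-\kappa pd})n$.*

*(b) $\mu n-n^{1-\beta}\le n-L_{d,p}\le(1+e^{-\kappa pd}+o(1))\mu n+n^{1-\beta}$.*

*(c) If $pd\to\infty$ and $p\le\kappa$, then $n-L_{d,p}=(1+o(1))\,pd(1-p)^{d-1}n$.*

In particular, for every constant $p>0$ a longest cycle misses only $n^{1-\Omega(1)}$ vertices.

We start from the main idea of [2]. A peeling process separates a sparse red set from a well connected black core, and the blue vertices between them keep many black neighbours. Red vertices are covered by short paths with blue endpoints. These paths are extended through the core and then merged with the help of a few withheld random edges.

In [2] the last two steps use the strong expansion of $G(n,p)$, which the hypercube lacks. We instead extend the paths one layer at a time, making choices that never close a cycle. The layers are also used in [4], but here consecutive layers must be matched almost perfectly. To do this we consider a least-squares relaxation of the matching problem, akin to Hajek's balanced loads [12]. Its residual lies close to a fixed subspace of small dimension, and symmetry and concentration then force the residual to be small. We merge the paths by Pósa rotations [15] during which a few vertices may be deleted. Giving up the ends of paths in order to join them appears in [4], and intervals are used to analyse rotations in [10].

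Section 3 defines the core. In Section 4 we construct the paths and derive Theorem 1.1, assuming a matching lemma and a merging theorem. These are proved in Sections 5 and 6 respectively. Two first moment calculations are given in the appendices.

## 2. Preliminaries and Notation

Throughout, $H=Q^d_p$, $c=pd$, and $d$ is sufficiently large. The words *neighbour* and *degree* refer to $H$, while *cube-neighbour* and *cube-edge* refer to $Q^d$. We write $|v|$ for the number of ones in $v$, and call $V_k=\{v:|v|=k\}$ a *layer*. The neighbours of $v\in V_k$ in $V_{k+1}$ and $V_{k-1}$ are its *upper* and *lower* neighbours. A *linear forest* is a union of vertex-disjoint paths, where a single vertex counts as a path. For a function $f$ on vertices, $f(S)=\sum_{v\in S}f(v)$ and $\|f\|$ is the Euclidean norm.

By Harper's inequality [13], any $t$ vertices span at most $\frac12t\log_2t$ cube-edges. Hence at least $\min\{|S|,n-|S|\}$ cube-edges leave any set $S$. For a binomial variable $X$ with mean $m$ and for $x>0$ we use the bounds
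$$\Pr(X\le m-x)\le e^{-x^2/2m},\qquad \Pr(X\ge x)\le(em/x)^x.\tag{1}$$

A forest is *rooted at* $Z$ if it contains $Z$ and each of its trees contains exactly one vertex of $Z$.Breadth-first search encodes a $t$-vertex forest in $Q^d$ rooted at $Z$ as a subset of $[td]$ of size $j=t-|Z|$. So for $c\ge1$ the sum over these forests satisfies
$$\sum_\Phi p^{e(\Phi)}\le\binom{td}{j}p^j\le(ec)^t.\tag{2}$$

**Lemma 2.1.** *Let $f_1,\dots,f_M$ be functions of $m$ independent variables with $|f_i|\le A$, and let $\mathcal E$ be an event. Suppose that $|f_i(\omega)-f_i(\omega')|\le\Lambda j$ whenever $\omega,\omega'\in\mathcal E$ differ in $j$ variables. Then*
$$\mathbb E\max_i|f_i-\mathbb Ef_i|\le\Lambda\sqrt{m\log(2M)}+4A\Pr(\neg\mathcal E).$$

*Proof.* Replace $f_i(\omega)$ by $\min\{A,\inf_{\omega'\in\mathcal E}(f_i(\omega')+\Lambda\,\mathrm{dist}(\omega,\omega'))\}$, where dist is the Hamming distance. The new function agrees with $f_i$ on $\mathcal E$, is bounded by $A$ and is $\Lambda$-Lipschitz everywhere. By McDiarmid's inequality [14] it is sub-Gaussian with variance parameter $m\Lambda^2/4$. Now apply the usual bound on a maximum of sub-Gaussian variables. ∎

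We fix the constants
$$\delta=10^{-4},\quad\theta=2^{-100/\delta},\quad\kappa_0=\delta^2/64,\quad J=\lceil8/\kappa_0\rceil,\quad\sigma=\theta^5/10^6,\quad\varepsilon=\sigma/10,$$
and take $C$ large in terms of them. Except in the proof of Theorem 1.1 we assume $C/d\le p\le1/10$, so that $\mu\ge e^{-2c}$. Let $k_0=\lceil(\frac12-\varepsilon)d\rceil$ and $k_1=\lfloor(\frac12+\varepsilon)d\rfloor$. The layers $V_{k_0},\dots,V_{k_1}$ are called *central*.

## 3. A strong core in the hypercube

Give the cube-edges independent uniform labels in $[0,1]$, and let $H$ consist of those with label at most $p$. Independently, *mark* each vertex with probability $\theta$. Let $A(v)$ be the set of the $J$ neighbours of $v$ that are joined to it by the smallest labels, or the set of all its neighbours if it has fewer than $J$.

A vertex $v$ is *irregular* if it has fewer than $p(d-|v|)-\delta c$ upper neighbours, or fewer than $p|v|-\delta c$ lower neighbours, or more than $\delta c$ marked neighbours. The following is a variant of the colouring procedure of [2].

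**Algorithm 1.**

1. Set $R=\emptyset$. At all times let $\bar R=R\cup\bigcup_{v\in R}A(v)$.
2. While some $v\notin R$ is irregular or has more than $\delta c$ neighbours in $\bar R$, add $v$ to $R$.
3. Colour $R$ red. Colour blue every other vertex that is marked or lies in $\bar R$. Colour the remaining vertices black.

The rule is monotone, so the output does not depend on the order of the steps. The components of $H[\bar R]$ are called *clusters*.

**Observation 3.1.** *A vertex that is not red has at most $2\delta c$ neighbours that are not black. If it lies in a central layer, then it has at least $c/3$ black upper neighbours and at least $c/3$ black lower neighbours.*

For a red vertex $v$, call $u\in A(v)$ *private* if $u$ is not red and lies in $A(v')$ for no other red vertex $v'$. If $A(v)$ contains at least two private vertices, take the two joined to $v$ by the smallest labels, say $u$ and $u'$, and call $uvu'$ a *fixed path*. Otherwise $v$ is *lost*. The fixed paths are disjoint and have blue endpoints.

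Let $\mathcal E$ be the event that all of the following hold:

- every vertex has at most $\delta d/8$ marked cube-neighbours;
- every vertex has at most $d/10$ red cube-neighbours;
- every cluster has at most $\delta d$ vertices.

**Lemma 3.2.** *Let $a=(1+e^{-\kappa_0c/2})\mu$. For every vertex $v$,*

*(a) $\Pr(\mathcal E)\ge1-n^{-9}$;*

*(b) $\Pr(v\in\bar R)\le3e^{-\kappa_0c}$;*

*(c) $\Pr(v\text{ is lost})\le a$.*

Call $(T,T')$ a *witness* if $T'\subseteq T$, $|T|\le\min\{(J+1)|T'|,d^3\}$, and each vertex of $T'$ is irregular or has more than $\delta c$ neighbours in $T$. At any stage of Algorithm 1, a union $T$ of components of $H[\bar R]$ with $|T|\le d^3$ gives the witness $(T,T\cap R)$. The next lemma is proved in Appendix A.

**Lemma 3.3.** *Condition on marks for which every vertex has at most $\delta d/8$ marked cube-neighbours. Let $i\ge1$.*

*(a) Fix a nonempty set $Z$. With probability at most $e^{-\kappa_0ci}$ there is a witness with $|T'|=i$ and $Z\subseteq T$ such that every component of $H[T]$ meets $Z$.*

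*(b) Fix a vertex $v$. With probability at most $\mu e^{-\kappa_0ci}$, the degree of $v$ is less than $J$ and there is a witness with $H[T]$ connected, $v\in T'$ and $|T'|=i+1$.*

*Proof of Lemma 3.2.* The condition on the marks fails with probability at most $n2^d\theta^{\delta d/8}\le n^{-10}$. Assume that it holds.

(a) Each step of Algorithm 1 adds at most $J+1$ vertices to $\bar R$. So if some cluster has more than $\delta d$ vertices, then at some stage $H[\bar R]$ has a component of order between $\delta d$ and $d^3$. This gives a connected witness with $|T'|\ge\delta d/(J+1)$.

If all clusters are small but some vertex has a set $Z$ of more than $d/10$ red cube-neighbours, then the clusters meeting $Z$ give a witness with $|T'|\ge d/10$. There are at most $n^2$ choices for $Z$. By Lemma 3.3(a), both events have probability $O(n^2e^{-\kappa_0c\delta d/(J+1)})\le n^{-10}$.

(b) On $\mathcal E$ the cluster of $v$ gives a witness. Sum Lemma 3.3(a) over $i$ with $Z=\{v\}$.

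(c) The probability that $v$ has degree at most one is $\mu$. Suppose that $\mathcal E$ holds and that $v$ is lost and has larger degree.

If its degree is less than $J$, then its cluster contains another red vertex. By Lemma 3.3(b) this has probability at most $2\mu e^{-\kappa_0c}$.

Otherwise at least $J-1$ vertices of $A(v)$ are not private. Each other red vertex accounts for at most two of them, because $Q^d$ is bipartite with codegrees at most two. The cluster of $v$ then has at least $J/2$ red vertices, which has probability at most $2e^{-4c}$. Since $\mu\ge e^{-2c}$ and $c\le d/10$, these bounds and $\Pr(\neg\mathcal E)$ sum to at most $a$. ∎

To prove Theorem 1.1 we cover almost all vertices that are not lost by very few paths. We then apply the following theorem, which is proved in Section 6.

**Theorem 3.4.** *Let $U$ be a set such that every vertex of $Q^d$ has at most $d/5$ cube-neighbours outside $U$. Let $\tau\le d^{-100}$, and let $F\subseteq Q^d$ be a linear forest on $U$ with at most $\tau^6n$ components. Then w.h.p. $F\cup Q^d_{d^{-2}}$ contains a cycle of length at least $|U|-4\tau n$.*

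## 4. Covering the vertices by few paths

**Theorem 4.1.** *W.h.p. there is a set $B$ with the following properties.*

*(a) $|B|\le an+n^{0.6}$.*

*(b) Every vertex has at most $d/5$ cube-neighbours in $B$.*

*(c) $H-B$ has a spanning linear forest with at most $(d^{-c/3}+n^{-\varepsilon^2})n$ components.*

### 4.1. Balancing the layers

Most vertices will receive one edge going up and one going down. Since the layers have different sizes, some vertices must be used differently.

Consider the graph on the marked vertices formed by the edges with label at most $1/d$. A *fork* is a component of this graph that is disjoint from $\bar R$ and consists of a *centre* and four of its lower neighbours, the *feet*. We order the feet by the labels of their edges. Forks are disjoint, their vertices are blue, and they avoid the fixed paths. For a central layer $V_k$, Lemma 3.2(b) shows that the expected number of centres in $V_k$ is at least
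$$\binom k4\theta^5d^{-4}(1-1/d)^{5d}|V_k|-\mathbb E|\bar R\cap(V_k\cup V_{k-1})|\ge\sigma|V_k|.$$

Each centre in a central layer is independently made *discarded*, a *valley*, a *peak*, or none of these, with probabilities that depend only on its layer. Let $B$ be the set of lost and discarded vertices. Every vertex now gets a *planned* upper degree and a planned lower degree:

- for a vertex of $B$ they are $0$ and $0$;
- for a valley they are $2$ and $0$, and for a peak they are $0$ and $2$;
- for a vertex of a fixed path they count its edges in that path, plus one further upward edge if it is an endpoint;
- for any other vertex they are $1$ and $1$.

**Lemma 4.2.** *The probabilities can be chosen so that $\Pr(v\in B)\le a$ for every $v$, and so that for $k_0\le k<k_1$ the total planned upper degree of $V_k$ and the total planned lower degree of $V_{k+1}$ have the same expectation.*

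*Proof.* Let $V_k$ be central, and let $u_k$ and $l_k$ be its expected total planned upper and lower degrees. By Lemma 3.2(c) we can choose the expected number of discarded centres so that $\mathbb E|B\cap V_k|=a|V_k|$. By symmetry, $\Pr(v\in B)=a$ for every $v\in V_k$. Also $u_k+l_k=2(1-a)|V_k|$.

The difference $u_k-l_k$ is twice the expected excess of valleys over peaks, plus a contribution from the fixed paths of absolute value at most $6e^{-\kappa_0c}|V_k|$. So with an expected number of at most $(2\varepsilon+3e^{-\kappa_0c})|V_k|$ valleys or peaks we can arrange that
$$u_k-l_k=2(1-a)\frac{d-2k}{d}|V_k|.$$
There are enough centres, since $a+2\varepsilon+3e^{-\kappa_0c}\le\sigma$. It follows that $u_k=2(1-a)\binom{d-1}{k}$ and $l_k=2(1-a)\binom{d-1}{k-1}$. Hence $u_k=l_{k+1}$. ∎

We also give every vertex three independent uniform signs $\xi_1,\xi_2,\xi_3\in\{\pm1\}$, which only peaks will use. Everything defined so far is a function of at most $dn$ independent variables, one for each cube-edge and one for each vertex. The construction commutes with permutations of the coordinates.

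The *state* of a vertex records its colour, whether it is lost, its fixed path if it has one, and its fork if it has one. The record of a fork includes the order of its feet and the type and signs of its centre.

**Lemma 4.3.** *If two outcomes in $\mathcal E$ differ in $j$ variables, then at most $jn^{0.003}$ vertices are within cube-distance $2$ of a changed variable or of a vertex whose state differs.*

*Proof.* Suppose that the outcomes agree within distance $2\delta d$ of $v$. Let $u$ be within distance $10$ of $v$ and red in the first outcome. The steps of Algorithm 1 that build the cluster of $u$ involve only variables within distance $1$ of that cluster. They are therefore valid in the second outcome, where $u$ is red too. By symmetry the red sets agree within distance $10$ of $v$, so $v$ has the same state in both outcomes. Finally, a ball of radius $2\delta d+3$ has at most $n^{0.003}$ vertices. ∎

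Lemmas 2.1, 4.2 and 4.3 give Theorem 4.1(a). Discarded vertices are marked and lost vertices are red, so Theorem 4.1(b) holds on $\mathcal E$.

### 4.2. The sweep

For $j\in\{1,2,3\}$, let $w_j$ be the vector on the feet of a fork that equals $\frac12$ on feet $j$ and $4$, and $-\frac12$ on the other two. The three vectors correspond to the three partitions of the feet into pairs.

Let $F$ initially consist of the fixed paths. For $k=k_0,\dots,k_1-1$, round $k$ has two steps.

1. Treat the peaks in $V_{k+1}$ one at a time. The feet of a peak currently have degree at most one in $F$. Take the least $j$ for which neither pair of the $j$th partition consists of the two ends of a path of $F$. Such a $j$ exists, because the offending pairs are disjoint. Reveal the sign $\xi_j$ of the peak, and join the peak to the two feet at which $\frac12+\xi_jw_j$ vanishes.
2. Let $b(v)$ be the number of edges that $v$ still needs to reach its planned upper degree if $v\in V_k$, or its planned lower degree if $v\in V_{k+1}$. Add to $F$ a largest set of edges of $H$ between $V_k$ and $V_{k+1}$ that meets every $v$ at most $b(v)$ times.

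Step 1 closes no cycle, by the choice of $j$. In Step 2, a vertex $v\in V_{k+1}$ with $b(v)>0$ has $b(v)=1$ and is isolated in $F$, so Step 2 closes no cycle either. Thus $F$ remains a linear forest that avoids $B$.

Let $\Delta_k$ be the total demand left unmet in Step 2 of round $k$. The following lemma is proved in Section 5.

**Lemma 4.4.** *For $k_0\le k<k_1$ we have $\mathbb E\Delta_k\le(11d^{-c/2}+2n^{-0.005})n$.*

*Proof of Theorem 4.1(c).* Regard the final $F$ as a spanning forest of $H-B$. Its number of components is
$$\frac12\sum_{v\notin B}(2-\deg_Fv)\le|\{v:|v|\le k_0\text{ or }|v|\ge k_1\}|+\sum_k\Delta_k.$$
The first term is at most $2ne^{-\varepsilon^2d}$. By Markov's inequality, the second is w.h.p. at most $d^2(11d^{-c/2}+2n^{-0.005})n$. ∎

*Proof of Theorem 1.1.* The number of vertices of degree at most one has mean $\mu n$ and variance $O(dn)$. This gives the lower bound in (b).

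For the upper bound, suppose first that $p\le1/10$. Let $p'=p-d^{-2}$. Then $Q^d_p$ contains the union of independent copies of $Q^d_{p'}$ and $Q^d_{d^{-2}}$. Apply Theorem 4.1 to the first, and then apply Theorem 3.4 with $U=V(Q^d)\setminus B$ and $\tau^6=d^{-p'd/3}+n^{-\varepsilon^2}$. Replacing $p$ by $p'$ changes $a$ by a factor $1+o(1)$, and
$$\tau\le d^{-c/19}+n^{-\varepsilon^2/6}=o(\mu)+n^{-\varepsilon^2/6}.$$
This proves (b) with $\beta=\varepsilon^2/7$ and any $\kappa\le\kappa_0/2$. At $p=1/10$ we have $\mu n\le n^{0.9}$ and the argument gives $n-L_{d,p}\le n^{1-\beta}$. The case $p>1/10$ follows by monotonicity.

Part (a) follows for small $\kappa$, since $\mu\le(1+c)e^{1-c}$ and $n^{-\beta}\le2^{-\beta c}$. For (c), note that $\mu\ge e^{-2\kappa d}$ when $p\le\kappa$, so $n^{-\beta}=o(\mu)$ if $\kappa$ is small. ∎

## 5. Proof of Lemma 4.4

Fix $k$ and let $\Omega=V_k\cup V_{k+1}$. Let $G$ be the subgraph of $Q^d$ induced by $\Omega$. Its degrees lie in $[(\frac12-\delta)d,(\frac12+\delta)d]$. Let $G^*$ be the spanning subgraph of $G$ formed by the edges of $H$ with two black ends. Let $\mathcal K\subseteq\mathbb R^\Omega$ be the closed convex cone of the weighted degree vectors $\deg_x$ of nonnegative weightings $x$ of $E(G^*)$.

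### 5.1. Reducing to the black vertices

Red vertices have $b=0$ and black vertices have $b=1$. Each blue $v\in\Omega$ has $m(v)\ge c/3$ black neighbours in $\Omega$, and we spread its demand equally over the edges to them. The demand that remains at a black vertex $u$ is
$$z(u)=1-\sum_{v}\frac{b(v)}{m(v)},\tag{3}$$
where the sum is over the blue neighbours of $u$ in $\Omega$. Put $z=0$ on the other vertices.

Given a weighting $x$, decrease weights until no black vertex is overloaded. This gives a fractional solution to the problem in Step 2 with unmet demand at most $\|z-\deg_x\|_1$. Bipartite matching problems with integer demands have integral optima, so
$$\Delta_k\le\sqrt n\,\mathrm{dist}(z,\mathcal K).\tag{4}$$

The vector $z$ depends on the earlier rounds through the indices $j$ chosen in Step 1. To remove this dependence, note that $b=\frac12+\xi_jw_j$ on the feet of a peak in $V_{k+1}$. Define
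$$\tilde b=\tfrac12+\xi_1w_1+\xi_2w_2+\xi_3w_3$$
on these feet, and $\tilde b=b$ elsewhere. Define $\tilde z$ from $\tilde b$ as in (3). Then $\tilde b$ is determined by the states.

Condition on all variables except the signs, and on the signs that the sweep reveals. The other signs remain uniform, so the conditional expectation of $\tilde z$ is $z$. Jensen's inequality gives
$$\mathbb E\,\mathrm{dist}^2(z,\mathcal K)\le\mathbb E\,\mathrm{dist}^2(\tilde z,\mathcal K).\tag{5}$$
Since $|\tilde b|\le2$, Observation 3.1 gives
$$|\tilde z(u)-1|\le12\delta\quad\text{for every black }u.\tag{6}$$

### 5.2. The residual is smooth

Let $s=1$ on $V_k$ and $s=-1$ on $V_{k+1}$. For $y\in\mathbb R^\Omega$, let $x$ minimise $\|y-\deg_x\|$ and put $g=s\cdot(y-\deg_x)$, the product being pointwise. Optimality means that
$$g(u)\le g(v)\ \text{ for }uv\in E(G^*)\text{ with }u\in V_k,\quad\text{with equality if }x_{uv}>0.\tag{7}$$
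If no edge of positive weight leaves $S$, then $g(S)=(sy)(S)$. Applying this to the sets where $g$ is largest and smallest gives
$$\|g\|_\infty\le\|y\|_\infty,\qquad\|\deg_x\|_\infty\le2\|y\|_\infty.\tag{8}$$

From now on $g$ denotes the vector obtained for $y=\tilde z$. It vanishes off the black vertices.

Call $S\subseteq\Omega$ *exceptional* if $H[S]$ is connected, has at least $c|S|/7$ edges, and one of the sets $X\in\{S\cap V_k,S\cap V_{k+1}\}$ satisfies the following:

- $|X|\ge|S|/3$;
- more than $4\delta d|X|$ edges of $G$ join $X$ to $\Omega\setminus S$;
- at most $2\delta c|X|$ of these edges belong to $H$.

Let $\nu$ be the number of vertices that lie in exceptional sets. The next lemma is proved in Appendix B.

**Lemma 5.1.** $\mathbb E\nu\le d^{-c}n+1$.

**Lemma 5.2.** *The quantity $\mathcal D=\sum_{uv\in E(G)}(g(u)-g(v))^2$ is at most $50\delta d\|g\|^2+8d\nu$.*

*Proof.* For $t>0$, let $S$ be a component of the subgraph of $G^*$ induced by $\{g>t\}$. Put $X=S\cap V_k$ and $Y=S\cap V_{k+1}$. By (7), all black upper neighbours of $X$ lie in $Y$, and no edge of positive weight leaves $S$. Thus $\tilde z(X)-\tilde z(Y)=g(S)>0$, and (6) gives $|Y|\le(1+25\delta)|X|$.

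By Observation 3.1, $H[S]$ has at least $c|X|/3\ge c|S|/7$ edges, and at most $2\delta c|X|$ edges of $H$ join $X$ to $\Omega\setminus S$. So either $S$ is exceptional, or at most $4\delta d|X|$ edges of $G$ join $X$ to $\Omega\setminus S$. In the second case $G[S]$ has at least $(\frac12-5\delta)d|X|$ edges, and the number of edges of $G$ leaving $S$ is at most
$$(\tfrac12+\delta)(2+25\delta)d|X|-(1-10\delta)d|X|\le25\delta d|S|.$$

Therefore at most $25\delta d|\{g>t\}|+d\nu$ edges of $G$ leave $\{g>t\}$. Let $g_+$ and $g_-$ be the positive and negative parts of $g$. We integrate with respect to $t^2$, noting that $\|g\|_\infty^2\le2$ by (6) and (8). This gives
$$\sum_{uv\in E(G)}(g_+(u)-g_+(v))^2\le\sum_{uv\in E(G)}|g_+(u)^2-g_+(v)^2|\le25\delta d\|g_+\|^2+2d\nu.$$
The same holds for $g_-$, with the two layers exchanged. Twice the sum of the two bounds is an upper bound on $\mathcal D$. ∎

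**Lemma 5.3.** *There is a deterministic set $\mathcal N\subseteq[-4,4]^\Omega$ with $2|\mathcal N|\le\exp(n^{0.97})$, whose members sum to zero on each of the two layers, such that for every outcome*
$$\min_{\varphi\in\mathcal N}\|g-\varphi\|^2\le\tfrac12\|g\|^2+56\nu+2|g(\Omega)|+1.$$

*Proof.* Let $\mathcal L$ be the span of the eigenvectors of the Laplacian of $G$ with eigenvalue at most $d/5$. Then $\mathrm{dist}^2(g,\mathcal L)\le5\mathcal D/d$.

Extend each $f\in\mathcal L$ by zero to $Q^d$. The adjacency form of $Q^d$ at $f$ is at least $(\frac12-\delta-\frac15)d\|f\|^2\ge d\|f\|^2/4$. The eigenvalues of $Q^d$ are $d-2j$, with multiplicity $\binom dj$. By the min-max principle,
$$\dim\mathcal L\le\sum_{j\le3d/8}\binom dj\le ne^{-d/32}\le n^{0.96}.$$

Take a $1$-net of the ball of radius $2\sqrt n$ in $\mathcal L$, of size at most $(5\sqrt n)^{\dim\mathcal L}$. Truncate the entries of each member to $[-2,2]$ and then subtract its mean on each layer. Let $\mathcal N$ be the resulting set.

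Let $\bar g$ be the vector whose value on each layer is the mean of $g$ on that layer. Truncation does not increase distances to $g$, and subtracting the means is an orthogonal projection. Hence some $\varphi\in\mathcal N$ satisfies
$$\|g-\varphi\|^2\le\|\bar g\|^2+5\mathcal D/d+1.$$

Let $\gamma$ be the difference of the two means of $g$. Since $G$ is biregular and has at least $d|\Omega|/5$ edges, Cauchy–Schwarz gives $\gamma^2\le5\mathcal D/(d|\Omega|)$. Therefore
$$\|\bar g\|^2\le\frac{g(\Omega)^2}{|\Omega|}+\frac{|\Omega|\gamma^2}{4}\le2|g(\Omega)|+\frac{2\mathcal D}{d}.$$
By Lemma 5.2, $7\mathcal D/d\le350\delta\|g\|^2+56\nu$, and the lemma follows. ∎

### 5.3. Using the symmetry

For $\varphi\in\mathbb R^\Omega$ let $Z_\varphi=\mathrm{dist}^2(\tilde z-s\varphi,\mathcal K)$. Then $Z_0=\|g\|^2$. Using the weighting that is optimal for $\tilde z$ shows that
$$Z_\varphi\le\|g-\varphi\|^2.\tag{9}$$
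So the shift that best approximates $g$ reduces the distance substantially. We now show that no fixed shift reduces it in expectation.

The function $\varphi\mapsto\mathbb EZ_\varphi$ is convex and is invariant under permutations of the $d$ coordinates. These permutations act transitively on each layer, so the average of the orbit of any $\varphi\in\mathcal N$ is zero. Hence
$$\mathbb EZ_0\le\mathbb EZ_\varphi\quad\text{for all }\varphi\in\mathcal N.\tag{10}$$

Next let $\varphi\in\mathcal N$, and consider two outcomes in $\mathcal E$ that differ in $j$ variables. By Lemma 4.3, all changes in $\tilde z$, and both ends of all changed edges of $G^*$, lie in a set of at most $jn^{0.003}$ vertices. Take an optimal weighting for one outcome and remove the edges that are absent in the other. The residual changes only on this set, and it stays bounded there by (8). So the two values of $Z_\varphi$ differ by at most $jn^{0.004}$. Also $Z_\varphi=O(n)$ for every outcome. Lemma 2.1 gives
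$$\mathbb E\max_{\varphi\in\mathcal N}|Z_\varphi-\mathbb EZ_\varphi|\le n^{0.004}\sqrt{dn\cdot n^{0.97}}+o(1)\le n^{0.99}.\tag{11}$$

Finally, $g(\Omega)=(s\tilde z)(\Omega)=\tilde b(V_k)-\tilde b(V_{k+1})$. The edges of the fixed paths and of the peaks reduce the demands of both layers equally. So $g(\Omega)$ is the total planned upper degree of $V_k$ minus the total planned lower degree of $V_{k+1}$. It has mean zero by Lemma 4.2, and Lemmas 2.1 and 4.3 give $\mathbb E|g(\Omega)|\le n^{0.6}$.

Combining (9)–(11) with Lemmas 5.1 and 5.3, we obtain
$$\mathbb EZ_0\le\mathbb E\min_{\varphi\in\mathcal N}Z_\varphi+n^{0.99}\le\tfrac12\mathbb EZ_0+56d^{-c}n+\tfrac32n^{0.99}.$$
Thus $\mathbb EZ_0\le112d^{-c}n+3n^{0.99}$. Lemma 4.4 now follows from (4) and (5). ∎

## 6. Proof of Theorem 3.4

We call the edges of $Q^d_{d^{-2}}$ *new*. Set
$$\ell=\lceil d^8/\tau\rceil,\qquad\lambda=d^{-9},\qquad\eta=\lambda\tau/2.$$
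Since $F$ has at least one component, $\tau\ge n^{-1/6}$. Cut the paths of $F$ into *segments* of $\ell$ vertices each, leaving fewer than $\ell$ vertices over from each path. At most $\tau^6n\ell\le\tau^4n$ vertices are left over. As $|U|\ge4n/5$, the number $N$ of segments satisfies $n/2\le N\ell\le n$. Two segments are *adjacent* if a new edge joins them.

### 6.1. Expansion of the segments

**Lemma 6.1.** *W.h.p. every set $\mathcal S$ of segments with $\tau N\le|\mathcal S|\le2N/3$ is adjacent to at least $2\lambda|\mathcal S|$ other segments.*

*Proof.* We first show that for every $S\subseteq U$, at least $d^{-5}\min\{|S|,|U\setminus S|\}$ cube-edges join $S$ to $U\setminus S$. Let $\pi(x)=x$ for $x\in U$, and otherwise let $\pi(x)$ be a cube-neighbour of $x$ in $U$. At least $\min\{|S|,|U\setminus S|\}$ cube-edges $xy$ satisfy $\pi(x)\in S$ and $\pi(y)\notin S$.

For each such edge, flipping some coordinate sends all of $\pi(x),x,y,\pi(y)$ into $U$, since $4\cdot d/5<d$. This gives a walk in $U$ from $\pi(x)$ to $\pi(y)$ that stays within distance $3$ of $x$. The walk contains a cube-edge from $S$ to $U\setminus S$, and each such edge arises from at most $d^5$ pairs $(x,y)$. This proves the claim.

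Take $S$ to be the union of the segments in $\mathcal S$. The number of cube-edges from $S$ to other segments is at least
$$d^{-5}\ell|\mathcal S|/2-d\tau^4n\ge d^{-5}\ell|\mathcal S|/3.$$
By (1), at least $d^{-7}\ell|\mathcal S|/6$ of them are new, except with probability $e^{-dN/24}$. This allows a union bound over the at most $2^N$ sets $\mathcal S$. As a segment meets at most $d\ell$ edges, the lemma follows. ∎

Assume from now on that the conclusion of Lemma 6.1 holds. Initially all segments are *active*. During the construction we *spoil* some segments, which makes them inactive. At the start, and after each spoiling, we apply the following rule for as long as possible. If a nonempty set $\mathcal S$ of at most $N/2$ active segments is adjacent to fewer than $\lambda|\mathcal S|$ other active segments, then we *prune* $\mathcal S$, which also makes it inactive. A vertex is active if it lies in an active segment.

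As long as at most $\lambda\tau N$ segments have been spoiled, fewer than $\tau N$ are pruned. Indeed, consider the first moment at which the set $\mathcal S$ of all pruned segments has size at least $\tau N$. Then $|\mathcal S|\le2N/3$. It is adjacent to at most $\lambda\tau N\le\lambda|\mathcal S|$ spoiled segments and to fewer than $\lambda|\mathcal S|$ active ones, which contradicts Lemma 6.1.

For a set $\mathcal Z$ of active segments, let $\partial\mathcal Z$ be the set of other active segments adjacent to it. After pruning, we have
$$|\partial\mathcal Z|\ge\lambda\eta|\mathcal Z|\quad\text{if at least }\eta N\text{ active segments lie outside }\mathcal Z\cup\partial\mathcal Z.\tag{12}$$
This is immediate if $|\mathcal Z|\le N/2$. Otherwise, use the expansion of the set of active segments outside $\mathcal Z\cup\partial\mathcal Z$, whose other active neighbours all lie in $\partial\mathcal Z$.

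### 6.2. Rotations with deletions

A *move* applied to a path $v_1\dots v_t$ is one of the following:

- the deletion of $v_t$;
- the rotation to $v_1\dots v_iv_tv_{t-1}\dots v_{i+1}$, where $v_iv_t$ is a new edge and $i\le t-2$. We call $v_i$ the *pivot*.

The *cost* of a sequence of moves is the number of rotations plus the number of active vertices deleted. Put $h=\ell\lceil20/(\lambda\eta)\rceil$ and $K=50d\ell/(\lambda\eta)^2$.

**Lemma 6.2.** *Let $P$ be a path that contains an active segment, and suppose that every active segment is either a subpath of $P$ or disjoint from $P$. Let $W$ be a vertex set that contains all active vertices outside $P$ and at least $\eta N$ active segments. Then moves of total cost at most $K$ turn $P$ into a path whose last vertex lies in $W$ or is joined to $W$ by a new edge.*

*Proof.* Let $S_j$ be the set of last vertices of the paths obtainable from $P$ at cost at most $j$. An *interval* is a subpath of $P$. Call it *long* if it has at least $h$ active vertices or equals $P$.

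We use the following observation. Just before or just after the first move that changes the edges at a vertex $u$, the last vertex of the path is $u$ or a neighbour of $u$ on $P$. We claim that:

(i) if a new edge joins $y\in S_j$ to $u\in V(P)$, then $u$ or a neighbour of $u$ on $P$ lies in $S_{j+1}$;

(ii) every $y\in S_j$ lies in a long interval contained in $S_{j+h}$.

For (i), take a path ending at $y$ that is obtained at cost at most $j$. If the edges at $u$ have changed, use the observation. Otherwise, either $y$ is a neighbour of $u$ on $P$, or we can rotate with pivot $u$.

We prove (ii) by induction on the number of moves leading to a path $P'$ that ends at $y$. Let $I$ be the longest terminal subpath of $P'$ that is an interval. If $I$ has at least $h$ active vertices, then deleting vertices from the end proves (ii). Otherwise such deletions show that $V(I)\subseteq S_{j+h}$. If $I=P'$, then every other vertex of $P$ has been deleted and so was once last. In this case $V(P)\subseteq S_{j+h}$.

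In the remaining case, the first vertex $u$ of $I$ meets an edge of $P'$ that is not in $P$. By the observation, $u$ or a neighbour of $u$ on $P$ was last in some path of the sequence. This path can be chosen earlier than $P'$. If it could not, the final move would be a rotation with pivot $u$ that removes an edge $uy$ of $P$, although $u$ and $y$ are the two ends of the interval $I$. Apply the induction hypothesis to the earlier path, and take the union of the resulting interval with $I$. This proves (ii).

Now suppose that the lemma fails. Let $\mathcal Z_i$ be the set of active segments contained in $S_{i(h+1)}$. Deletions alone show that $\mathcal Z_1\ne\emptyset$. For $i(h+1)\le K$, no segment of $\mathcal Z_i\cup\partial\mathcal Z_i$ meets $W$. So (12) applies, and all of these segments lie on $P$.

By (i) and (ii), every segment of $\partial\mathcal Z_i$ meets, or is next to, a maximal interval of $S_{(i+1)(h+1)}$ that is long. If this interval is $P$, then the segment belongs to $\mathcal Z_{i+1}$. Any other such interval contains at least $h/\ell-2\ge18/(\lambda\eta)$ members of $\mathcal Z_{i+1}$, and it meets or is next to at most two segments that it does not contain. Therefore
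$$(1+\lambda\eta)|\mathcal Z_i|\le|\mathcal Z_i\cup\partial\mathcal Z_i|\le(1+\lambda\eta/9)|\mathcal Z_{i+1}|.$$
So $|\mathcal Z_{i+1}|\ge(1+\lambda\eta/2)|\mathcal Z_i|$. The choice of $K$ allows $\lceil2d/(\lambda\eta)\rceil$ such steps, after which $|\mathcal Z_i|\ge2^d>N$. This is a contradiction. ∎

### 6.3. Merging the paths into a cycle

We maintain a path $P$ and a family of *remaining* paths, all of them disjoint, such that every active segment is a subpath of one of them. Initially $P$ is one path of $F$ and the remaining paths are the others. Whenever $P$ has no active segment, we abandon it and let a remaining path that has one take its place.

Suppose that at least $\eta N$ active segments lie outside $P$. Apply Lemma 6.2 with $W$ the set of active vertices outside $P$. The resulting path ends at a vertex that has a new edge to a vertex $u$ of some remaining path $Q$. Extend $P$ through $u$ and along the longer side of $Q$, and let the rest of $Q$ remain. Spoil every active segment in which an edge or a vertex was removed, and then prune. At most $K+1$ segments are spoiled.

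Each such step at least halves a remaining path, so there are at most $(d+1)\tau^6n$ steps. Since $K=200d^{37}\ell\tau^{-2}$ and $n\le2N\ell$, the total number of spoiled segments is at most
$$d^{39}\ell\tau^4n\le2d^{39}\ell^2\tau^4N\le8d^{55}\tau^2N\le\eta N.$$

When these steps end, fewer than $\eta N$ active segments lie outside $P$. Spoil them too, and prune. At most $2\eta N=\lambda\tau N$ segments have been spoiled in all. Hence at least $(1-2\tau)N$ segments are still active, and all of them lie on $P$.

Let $W$ be the vertex set of the shortest initial subpath of $P$ that contains $\lceil\eta N\rceil$ active segments. Take a shortest sequence of moves as in Lemma 6.2. None of its moves deletes a vertex of $W$ or has its pivot in $W$. So $W$ still forms an initial subpath, and at most $K$ active vertices have been deleted.

Since $K\le\tau n/2$, the last vertex lies outside $W$. It therefore has a new edge to $W$, and this edge closes a cycle of length at least
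$$(N-2\tau N-\lceil\eta N\rceil)\ell-K\ge|U|-4\tau n.$$
∎

## 7. Concluding Remarks

Theorem 1.1 gives the asymptotics of $n-L_{d,p}$ only for $p\le\kappa$. For $\kappa<p<1/2$ the error term $n^{1-\beta}$ may dominate. Its main source is that the sweep stops at the layers $k_0$ and $k_1$, and we do not know how to cover the two remaining Hamming balls without loss.

It would also be interesting to have an exact formula for $L_{d,p}$ in terms of a strong core, like the one in [2] for $G(n,c/n)$. Such a formula would have to account for the fact that a cycle contains equally many vertices of each parity. It might help to answer the question of [5] whether $Q^d_p$ contains cycles of all even lengths from $4$ up to $L_{d,p}$.

## Appendix A. Proof of Lemma 3.3

Fix a set $T$ of size $t\le\min\{(2J+2)i,d^3\}$, a set $T''\subseteq T$ of size $i$, and a forest $\Phi\subseteq Q^d$ on $T$. Condition on $\Phi\subseteq H$. If every $u\in T''$ is irregular or has more than $\delta c$ neighbours in $T$, then every $u\in T''$ has one of the following:

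1. more than $\delta c/2$ neighbours in $T$;
2. more than $\delta c/2$ marked neighbours outside $T$;
3. fewer than $p(d-|u|)-\delta c$ upper neighbours outside $T$;
4. fewer than $p|u|-\delta c$ lower neighbours outside $T$.

One of the four alternatives holds for all vertices of a set $W\subseteq T''$ of size $w\ge i/4$. Fix $W$. Then $t\le8(J+1)w$, and $T$ spans $O(w\log d)=o(wd)$ cube-edges. We apply (1) in each case.

- In case 1, $H[T]$ has at least $\delta cw/4-t\ge\delta cw/8$ edges outside $\Phi$, while the expected number is $o(cw)$.
- In case 2, a binomial variable with mean at most $\delta cw/8$ exceeds $\delta cw/2$.
- In cases 3 and 4, a binomial variable with mean at most $cw$ falls below its mean by at least $\delta cw/2$.

Each of these events has probability at most $e^{-\delta^2cw/8}\le e^{-2\kappa_0ci}$. Their union over all $W$ and all four cases has probability at most $4\cdot2^te^{-2\kappa_0ci}$. It depends only on the edges inside $T$ and the edges that meet $T''$.

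For (a), take $T''=T'$ and let $\Phi$ be a spanning forest of $H[T]$ rooted at $Z$. By (2), the probability is at most
$$\sum_{t\le(2J+2)i}(ec)^t\cdot2^t\cdot4\cdot2^te^{-2\kappa_0ci}\le e^{-\kappa_0ci},$$
since $c\ge C$ and $C$ is large.

For (b), take $T''=T'\setminus\{v\}$ and let $\Phi$ be a spanning tree of $H[T]$ rooted at $v$. Note that $t\le(J+1)(i+1)\le(2J+2)i$. We also require that fewer than $J$ edges of $H$ join $v$ to vertices outside $T$. This is independent of the events above and has probability at most
$$\sum_{j<J}c^j(1-p)^{d-t-j}\le Jc^J2^{t+J}\mu.$$
With this extra factor, the sum above is at most $\mu e^{-\kappa_0ci}$. ∎

## Appendix B. Proof of Lemma 5.1

Fix $v\in\Omega$. An exceptional set $S\ni v$ of size $t$ spans a tree of $H$, and we sum over these trees using (2).

Suppose that $t>d$. Given the tree and one of the two choices of $X$, the number of edges of $H$ from $X$ to $\Omega\setminus S$ is binomial with mean at least $4\delta c|X|$. By (1), it is at most $2\delta c|X|$ with probability at most $e^{-\delta c|X|/2}\le e^{-\delta ct/6}$. These sizes therefore contribute at most
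$$\sum_{t>d}2(ec)^te^{-\delta ct/6}\le1/n.$$

Suppose that $t\le d$. Since $H[S]$ has at least $ct/7$ edges, we have $t\ge c/7\ge20$, and at least $ct/8$ of these edges lie outside the tree. The set $S$ spans at most $t\log_2d$ cube-edges. By (1), these sizes contribute at most
$$\sum_{t\ge20}(ec)^t\left(\frac{8e\log_2d}{d}\right)^{ct/8}\le\sum_{t\ge20}d^{-ct/10}\le d^{-c}.$$

Summing over $v$ proves the lemma. ∎
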